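# A short proof of Mundet i Riera's theorem on non-Jordan diffeomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mundet i Riera proved that if $X$ carries an almost effective action of $\mathrm{SU}(\tau(n))^r$, then for infinitely many primes $p$ the manifold $T^{2nr}\times X$ carries an effective action of a group of order $p^{2n+r}$ whose abelian subgroups are all small. We give a short proof that uses no cohomology, characteristic classes or Bott periodicity. It gives $\tau(n)=2n+2$, where the earlier bounds grow faster than $n!$, and it replaces $T^{2nr}$ by $T^{2n}$.

## 1. Introduction

Manifolds, bundles and actions are smooth, and vector bundles are complex. An action is *almost effective* if its kernel is finite. We prove the following.

**Theorem 1.** *Let $n,r\ge1$, and let $X$ be a manifold with an almost effective action of $\mathrm{SU}(2n+2)^r$. For every prime $p\equiv1\pmod{n+1}$ there is a group $\Gamma$ of order $p^{2n+r}$ acting effectively on $T^{2n}\times X$ such that:*

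1. *if $r=1$, every abelian subgroup of $\Gamma$ has at most $p^{n+1}$ elements;*
2. *if $r>1$, every abelian subgroup of $\Gamma$ has at most $p^{r+\lceil 4n/r\rceil}$ elements.*

The main theorem of Mundet i Riera [M, Theorem 1.1] asserts that there are functions $\tau$ and $M$ for which this statement holds with the following changes:

- the Lie group is $\mathrm{SU}(\tau(n))^r$, and the torus is $T^{2nr}$;
- the prime $p$ must also exceed $M(n)$ and must not divide the order of the kernel;
- the exponent in (2) is $2+r+4n/r$.

Letting $\Gamma$ act trivially on the extra torus factors, we see that Theorem 1 implies that theorem in full, with $\tau(n)=2n+2$ and $M(n)=1$.

### Previous work

Csikós, Pyber and E. Szabó [CPS], building on Zarhin [Z], showed that infinitely many finite Heisenberg groups act effectively on $T^2\times S^2$. In higher dimensions, the difficulty is to embed an equivariant line bundle over $T^{2n}$ in an equivariant bundle that is trivial as an ordinary bundle and has rank bounded independently of $p$.

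Mundet i Riera does this by cancelling Chern classes. He takes bundles over spheres with prescribed Chern classes, pulls them back to the torus, symmetrizes them over $S_n$, and adjusts them by a descending induction. He then deduces triviality from the Künneth theorem in K-theory and the injectivity of the Chern character. The resulting rank is at least $n+1+\frac{n(n+1)}2\,n!$.

D. R. Szabó extended the method to many more groups. He showed that the Heisenberg groups of dimension $2n+1$ over all the rings $\mathbb Z/d$ act effectively on $T^{2n}\times \mathrm U(5^n n!)$ [S1]. He later treated all finite nilpotent groups of class at most two and rank at most $s$, with unitary groups of size at most $2^{s+3}(\lfloor s/2\rfloor+1)!$ [S2]. His proofs also compute Chern characters and use the K-theory of the torus, together with a modular Waring problem. These are the only earlier solutions of the embedding problem that I know.

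### What is new

We compute no invariant of any bundle other than its rank. The cohomological part of the earlier proofs (§§2.2–2.4 of [M]) is replaced by Proposition 2, whose proof takes three short steps.

The idea is as follows. Suppose a group of order $q$ acts freely on a torus by translations. For *any* bundle $D$, the sum of the $q$ translates of $D$ descends to the quotient, and it is isomorphic to $D^{\oplus q}$. Hence every stable class divisible by $q$ can be cancelled by a bundle from the quotient, and general position bounds the rank of that bundle. The required divisibility comes from the binomial theorem.

This argument also gives the linear value of $\tau(n)$. It does not recover Szabó's results for the wider classes of groups that he treats.

Several ingredients are borrowed. The plan of adding powers of the line bundle to a pullback from the quotient, with roots of unity as exponents, is from [M]. The use of $\mathrm U(m)\subset\mathrm{SU}(m+1)$ to avoid determinants is from [S1]. The counting argument in §4 is Olshanskii's [O]. The Koszul identity and the direct image, or transfer, used in §2 are classical. We prove everything that we need from these sources.

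## 2. A complement of bounded rank

Let $B$ be a closed connected manifold of dimension $2n$, and let $\underline{\mathbb C}$ be the trivial line bundle. We use the first facts about vector bundles [A, Chapter 1]: homotopic maps induce isomorphic pullbacks, and every bundle over $B$ is a summand of a trivial one.

For bookkeeping we use the ring $K(B)$ of formal differences of bundles, with operations $\oplus$ and $\otimes$. Because complements exist, every class has the form $m-[D]$ with $m\in\mathbb Z$ and $D$ a bundle. For the same reason, a bundle whose class is an integer becomes trivial after adding a trivial bundle.

We also need two standard consequences of general position.

**Splitting.** *A bundle of rank at least $n$ over $B$ is the sum of a bundle of rank $n$ and a trivial bundle.*

Indeed, if the rank exceeds $n$, the real rank exceeds $\dim B$. A generic section then vanishes nowhere and splits off a copy of $\underline{\mathbb C}$. Repeat.

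**Cancellation.** *A bundle of rank at least $n$ over $B$ whose class is an integer is trivial.*

It suffices to show that $W\oplus\underline{\mathbb C}\cong W'\oplus\underline{\mathbb C}$ implies $W\cong W'$ when $W$ has rank at least $n$. The two splittings give two nowhere vanishing sections of one bundle of real rank at least $2n+2$. Since $\dim(B\times[0,1])=2n+1$, a generic homotopy between these sections vanishes nowhere. The quotient by the line it spans is a bundle over $B\times[0,1]$ restricting to $W$ and $W'$ at the two ends. Thus $W\cong W'$.

**Proposition 2.** *Let $p\equiv1\pmod{n+1}$ be prime. Let a finite $p$-group $G$ act freely on $B$ by maps homotopic to the identity, and let $w\colon B\to B/G$ be the quotient map. For every line bundle $L$ over $B$ there are positive integers $a_0=1,a_1,\dots,a_n$ and a bundle $F$ of rank $n$ over $B/G$ such that*
$$V=L^{\otimes a_0}\oplus\dots\oplus L^{\otimes a_n}\oplus w^*F$$
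*is trivial.*

**Proof.** Put $q=|G|$.

*Step 1: the exponents.* Choose a positive integer $b$ of multiplicative order $n+1$ modulo $p$, and put $a=b^q$ and $a_k=a^k$. By Fermat's theorem, $a\equiv b\pmod p$. Also $a^{n+1}\equiv1\pmod q$, because $x\equiv1\pmod{p^s}$ implies $x^p\equiv 1\pmod{p^{s+1}}$ for $s\geq1$.

For $1\le j\le n$ the integer $a^j-1$ is prime to $p$, and
$$(a^j-1)\sum_{k=0}^n a_k^j=a^{(n+1)j}-1\equiv0\pmod q.$$
Therefore
$$\sum_k a_k^j\equiv0\pmod q\qquad(1\le j\le n).\tag{1}$$

*Step 2: divisibility.* By splitting, $L^{\oplus(n+1)}\cong W\oplus\underline{\mathbb C}$ with $W$ of rank $n$. Taking exterior powers gives
$$\binom{n+1}{j}[L]^j=[\Lambda^jW]+[\Lambda^{j-1}W]\qquad(0\le j\le n+1),$$
where $\Lambda^{-1}W=\Lambda^{n+1}W=0$. The alternating sum telescopes to the Koszul identity $(1-[L])^{n+1}=0$.

Put $y=[L]-1$ and $E=\bigoplus_kL^{\otimes a_k}$. Since $y^{n+1}=0$,
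$$[E]=\sum_k(1+y)^{a_k}=\operatorname{rk}E+\sum_{j=1}^n\Big(\sum_k\binom{a_k}{j}\Big)y^j.$$
For $1\le j\le n$, the expression $j!\binom tj$ is an integer polynomial in $t$ of degree $j$ with no constant term. Moreover $j!$ is prime to $p$, since $p>n$. So (1) shows that $q$ divides each inner sum, and hence
$$[E]=\operatorname{rk}E+q\xi\qquad\text{for some }\xi\in K(B).$$

*Step 3: transfer.* Write $\xi=m-[D]$, where $m\in\mathbb Z$ and $D$ is a bundle. Adding trivial summands to $D$, we may assume that its rank is at least $n$. Then $[E]+q[D]$ is an integer.

Let $w_*D$ be the bundle over $B/G$ whose fibre over an orbit is the direct sum of the fibres of $D$ over the points of that orbit. Every $g\in G$ is homotopic to the identity, so
$$w^*w_*D\cong\bigoplus_{g\in G}g^*D\cong D^{\oplus q}.$$
By splitting on $B/G$, the bundle $w_*D$ is the sum of a bundle $F$ of rank $n$ and a trivial bundle. Thus $[w^*F]$ differs from $q[D]$ by an integer, and so $[E\oplus w^*F]$ is an integer. By cancellation, $E\oplus w^*F$ is trivial. ∎

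## 3. The actions

Let $\beta=(\beta_1,\dots,\beta_r)$ be any $r$-tuple of bilinear forms on $\mathbb F_p^{2n}$. Let $\Gamma_\beta$ be the set $\mathbb F_p^{2n}\times\mathbb F_p^r$ with the product
$$(v,z)(v',z')=\big(v+v',\;z+z'+\beta(v,v')\big).\tag{2}$$
It is a group of order $p^{2n+r}$.

**Proposition 3.** *For $n$, $r$, $X$ and $p$ as in Theorem 1, every $\Gamma_\beta$ acts effectively on $T^{2n}\times X$.*

**Proof.** Put $T=\mathbb R^{2n}/p\mathbb Z^{2n}$. The group $G=\mathbb Z^{2n}/p\mathbb Z^{2n}=\mathbb F_p^{2n}$ acts freely on $T$ by translations, which are homotopic to the identity. Let $w\colon T\to T/G$ be the quotient map, and let $\Gamma_\beta$ act on $T$ through $(v,z)\mapsto v$.

*Line bundles.* Lift the matrix of each $\beta_i$ to an integer matrix, so that $\beta_i$ becomes a bilinear form on $\mathbb R^{2n}$. Formula (2) also defines a group $\widetilde\Gamma$ on the set $\mathbb Z^{2n}\times\mathbb F_p^r$. Its subgroup $P=p\mathbb Z^{2n}\times\{0\}$ is central, and $\widetilde\Gamma/P=\Gamma_\beta$.

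Write $e(t)=\exp(2\pi\sqrt{-1}\,t/p)$. For each $i$, let $\widetilde\Gamma$ act on $\mathbb R^{2n}\times\mathbb C$ by
$$(v,z)\cdot(\theta,u)=\big(\theta+v,\;e(z_i+\beta_i(v,\theta))\,u\big).$$
This is an action because
$$\beta_i(v,\theta+v')+\beta_i(v',\theta)=\beta_i(v,v')+\beta_i(v+v',\theta).$$
The quotient by $P$ is a $\Gamma_\beta$-equivariant line bundle $L_i$ over $T$, on which $(0,z)$ acts by the scalar $e(z_i)$.

*Cocycles.* Proposition 2, applied to $L_i$, gives a trivial bundle of rank $2n+1$,
$$V_i=L_i\oplus L_i^{\otimes a_1}\oplus\dots\oplus L_i^{\otimes a_n}\oplus w^*F_i.$$
The group $\Gamma_\beta$ acts on the tensor powers of $L_i$. It also acts on $w^*F_i\subset T\times F_i$, through the first coordinate. So it acts on $V_i$.

Choose an invariant Hermitian metric on $V_i$ by averaging, and a global orthonormal frame by Gram–Schmidt. In this frame the action reads
$$\gamma\cdot(\theta,u)=(\gamma\theta,\;c_i(\gamma,\theta)u),\qquad c_i(\gamma,\theta)\in\mathrm U(2n+1).$$
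Embed $\mathrm U(2n+1)$ in $\mathrm{SU}(2n+2)$ by $h\mapsto\operatorname{diag}(h,(\det h)^{-1})$. We obtain a smooth map
$$c=(c_1,\dots,c_r)\colon\Gamma_\beta\times T\to\mathrm{SU}(2n+2)^r$$
satisfying $c(\gamma\gamma',\theta)=c(\gamma,\gamma'\theta)\,c(\gamma',\theta)$. Hence
$$\gamma\cdot(\theta,x)=(\gamma\theta,\;c(\gamma,\theta)x)$$
defines an action of $\Gamma_\beta$ on $T\times X$.

*Effectiveness.* Suppose that $\gamma=(v,z)$ acts trivially, and fix $\theta\in T$. Then $v=0$, and $c(\gamma,\theta)$ lies in the kernel of the action on $X$. This kernel is a finite normal subgroup of a connected group, so it is central. Thus each $c_i(\gamma,\theta)$ is a scalar matrix. But it has the eigenvalue $e(z_i)$ on $L_i$ and the eigenvalue $1$ on $w^*F_i$. Hence $z_i=0$ for every $i$, and $\gamma$ is the identity. ∎

## 4. Proof of Theorem 1

It remains to choose $\beta$. By (2), the elements $(v,z)$ and $(v',z')$ commute exactly when $\beta(v,v')=\beta(v',v)$. So an abelian subgroup $A\le\Gamma_\beta$ projects onto a subspace $S\subset\mathbb F_p^{2n}$ on which every $\beta_i$ is symmetric, and
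$$|A|\le p^{r+\dim S}.$$

If $r=1$, take $\beta(v,v')=\sum_{j=1}^nv_jv'_{n+j}$. The form $\beta(v,v')-\beta(v',v)$ is nondegenerate and vanishes on $S\times S$. Hence $\dim S\le n$, which proves part (1).

If $r>1$, put $d=\lceil4n/r\rceil+1$ and choose $\beta_1,\dots,\beta_r$ independently and uniformly at random. For linearly independent vectors $u_1,\dots,u_d$, the values $\beta_i(u_s,u_t)$ are independent and uniform in $\mathbb F_p$. The probability that all the $\beta_i$ are symmetric on the span of these vectors is therefore
$$p^{-rd(d-1)/2}\le p^{-2nd}.$$
There are fewer than $p^{2nd}$ linearly independent $d$-tuples. So for some $\beta$ there is no $d$-dimensional subspace on which all the $\beta_i$ are symmetric. For this $\beta$ we always have $\dim S\le\lceil4n/r\rceil$, which proves part (2).

In both cases Proposition 3 supplies the action of $\Gamma=\Gamma_\beta$. ∎

## 5. Supplement: removing the congruence on $p$

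This section is not needed for Theorem 1. It shows that $\tau(n)$ remains small without the congruence condition.

**Theorem 4.** *Theorem 1 and Proposition 3 hold without the hypothesis $p\equiv1\pmod{n+1}$ in each of the following cases:*

- *(a) $p>\frac{n(n+1)}2+1$, with $2n+2$ replaced by $\frac{(n+1)(n+2)}2+1$;*
- *(b) $p$ is sufficiently large in terms of $n$, with $2n+2$ replaced by $2n+3$.*

**Proof.** The congruence was used only to ensure that $p>n$ and to find positive integers, one of them equal to $1$, that satisfy (1). Given $N$ such integers, the rest of the proof applies unchanged with the group $\mathrm{SU}(N+n+1)^r$.

Suppose that $p>N>n$, and consider the system
$$x_1^j+\dots+x_N^j=0\qquad(1\le j\le n).\tag{3}$$
We claim that its Jacobian has rank $n$ at every nonzero solution over $\overline{\mathbb F}_p$. Let $\lambda_1,\dots,\lambda_t$ be the distinct nonzero coordinates of such a solution, with multiplicities $m_1,\dots,m_t$. These multiplicities are nonzero modulo $p$. If $t\le n$, the equations $\sum_i m_i\lambda_i^j=0$ for $1\le j\le t$ contradict Vandermonde's determinant formula. So $t>n$, and the same formula shows that the Jacobian $(jx_k^{j-1})_{j,k}$ has rank $n$.

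By Hensel's lemma, any nonzero solution of (3) over $\mathbb F_p$ therefore lifts to a solution modulo $q$. Multiplying by a unit makes one coordinate equal to $1$. It thus suffices to find a nonzero solution over $\mathbb F_p$.

For (a), take $N=\frac{n(n+1)}2+1$. Chevalley's theorem [Se, Chapter I, §2] states that nonconstant homogeneous polynomials over a finite field have a nontrivial common zero if the number of variables exceeds the sum of their degrees. It applies to (3).

For (b), take $N=n+2$. By the claim, (3) defines a smooth complete intersection curve in $\mathbb P^{n+1}$ over $\mathbb F_p$. Such a curve is geometrically connected, and its genus $g$ depends only on the degrees of the equations, hence only on $n$ [H, Exercises II.8.4 and III.5.5]. By the Hasse–Weil bound [H, Exercise V.1.10], it has at least $p+1-2g\sqrt p$ points over $\mathbb F_p$. This number is positive for large $p$. ∎
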